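\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Transitive packings of simplices and balls in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in high dimensions transitivity gives no exponential advantage over a Bravais lattice. A transitive packing of $n$-dimensional balls, cross-polytopes, regular simplices or standard simplices is denser than the best lattice packing by a factor of at most $e^{o(n)}$, provided its repeating unit contains at most $(\log n)^{o(n)}$ bodies. This allows $C^n$ bodies for any constant $C$. Such packings of regular simplices therefore have packing fraction at most $2^{-n+o(n)}$. We also present a non-transitive packing of standard simplices, with $2^n$ simplices in its repeating unit, that is denser than all such transitive packings by a factor of $2^{n-o(n)}$.
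\end{abstract}

\section{Introduction}

Many of the densest known packings of convex solids are \emph{transitive}: the symmetry group of the packing can take any body to any other \cite{TJ}. Kallus, Elser and Gravel \cite{KEG} found a transitive packing of regular tetrahedra with packing fraction $100/117$ and four tetrahedra in its repeating unit, far denser than the best lattice packing at $18/49$. They asked whether the success of transitive packings is accidental or reflects a principle. The present record for tetrahedra, $4000/4671$, is a slight deformation of their packing \cite{CEG}. The available upper bounds \cite{GEK} are much too weak to say whether a transitive packing is optimal.

Here we take up the question in dimension $n\to\infty$, where packing fractions can be compared on an exponential scale. Write $\phi$ for the packing fraction of a periodic packing, $N$ for the number of bodies in its repeating unit, and $\phi_L(K)$ for the packing fraction of the best lattice packing of the body $K$. The obvious bound $\phi\le N\phi_L(K)$ loses its force once $N$ is exponential. Exponential values of $N$ arise naturally, since sign changes of the coordinates already give $2^n$ orientations. For the regular simplex the other standard tool, comparison with the inscribed ball, gives nothing in any dimension \cite{FFV}, and we know of no earlier bound tending to zero that applies to repeating units of arbitrary exponential size.

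Our main result, Theorem 2, replaces the factor $N$ by $e^{o(n)}$ for transitive packings, whenever $\log N=o(n\log\log n)$. It rests on Theorem 1, which says that a lattice with a very long shortest vector has few automorphisms. Theorem 3 then shows that the standard simplex can be packed exponentially more densely by giving up transitivity. The arguments do not use the classification of finite simple groups. They do not improve the three-dimensional bounds, and they leave open the case of larger repeating units; we return to these limits in the Discussion.

\section{Symmetry of dense lattices}

A \emph{lattice subspace} of a lattice $M$ is a subspace spanned by vectors of $M$. We write $\det M$ for the covolume of $M$ in its span (equal to $1$ for the zero lattice), $\Aut M$ for its group of linear isometries, and $P_U$ for orthogonal projection onto $U$. We use two classical facts. First, by Minkowski's theorem, a lattice of rank $r$ with no nonzero vector shorter than $\lambda$ has covolume at least $(\lambda/\sqrt r)^r$. Second, $U\mapsto\log\det(M\cap U)$ is submodular on lattice subspaces \cite{Gray}: its values at $U\cap U'$ and $U+U'$ add up to no more than its values at $U$ and $U'$. Throughout, $n$ is large and
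$$L=(\log n)^{1/4}.$$

\begin{thm}
Fix $0<\rho\le1$. Let $M$ be a lattice of rank at most $n$ such that
\begin{enumerate}
\item[(i)] every nonzero vector of $M$ has length at least $\rho\sqrt n$;
\item[(ii)] $\det M\le L^{r}\det(M\cap U)$ for every lattice subspace $U$ of codimension $r$ in the span of $M$.
\end{enumerate}
Then $|\Aut M|\le e^{o(n)}$, where the $o(n)$ term depends only on $\rho$.
\end{thm}

We work inside the span of $M$, and call $U$ \emph{split} if $U$ and $U^\perp$ are both lattice subspaces. Sums, intersections and orthogonal complements of split subspaces are split. We measure how tightly the two parts of $M$ are glued together by
\begin{align*}
\gamma(U)&=\log\det(M\cap U)+\log\det(M\cap U^\perp)-\log\det M\\
&=\log\det(M\cap U)-\log\det(P_UM).
\end{align*}
This function is nonnegative and submodular, and $\gamma(U^\perp)=\gamma(U)$. In particular,
\begin{equation}\label{sub}
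\gamma(U\cap U')\le\gamma(U)+\gamma(U'),\qquad \gamma(U+U')\le\gamma(U)+\gamma(U').
\end{equation}
Let $\dim U=r\ge1$. Condition (i) gives $\det(M\cap U)\ge(\rho\sqrt{n/r})^r$, and condition (ii) applied to $U^\perp$ gives $\det(P_UM)\le L^r$. Hence
\begin{equation}\label{glue}
\gamma(U)\ge r\Big(1+\frac12\log\frac{\eta n}{r}\Big),\qquad\text{where }\eta=\Big(\frac{\rho}{eL}\Big)^2 .
\end{equation}
Note that $1/\eta=O(\sqrt{\log n})$. By \eqref{glue}, subspaces of small dimension are tightly glued. The first lemma shows that a large elementary abelian group of symmetries would produce one that is loosely glued.

\begin{lem}
Let $p$ be a prime and let $E\cong(\Z/p)^k$ be a subgroup of $\Aut M$. If $j$ is a positive integer with
\begin{equation}\label{cond}
\frac{j\log p}{p-1}<1+\frac12\log\frac{\eta n}{j(p-1)},
\end{equation}
then $k\le n/(j(p-1))$.
\end{lem}

\begin{proof}
Decompose $M\otimes\Q$ into the fixed space of $E$ and nontrivial irreducible summands $U_1,\dots,U_s$. Each $U_i$ is a copy of $\Q(\zeta)$, with $\zeta=e^{2\pi\sqrt{-1}/p}$, on which $g\in E$ acts as multiplication by $\zeta^{\chi_i(g)}$. Here $\chi_i$ is a nonzero element of the dual $\mathbb{F}_p$-space $E^*$. We have $s\le n/(p-1)$, and the $\chi_i$ span $E^*$ because the action is faithful. On $U_i$ the map $g-1$ is zero if $\chi_i(g)=0$, and otherwise has determinant $\pm p$.

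Suppose that $jk>s$. Choose a subspace $F\subseteq E^*$ maximizing
$$\#\{i:\chi_i\in F\}-j\dim F.$$
This quantity is zero for $F=0$ and negative for $F=E^*$, so $F\ne E^*$ and some $\chi_{i_0}$ lies outside $F$. By maximality, each subspace of $E^*/F$ of dimension $d$ contains the images of at most $jd$ of the $\chi_i$ outside $F$. Horn's theorem \cite{Horn} states that this is exactly the condition for those $\chi_i$ to split into $j$ families $B_1,\dots,B_j$, each linearly independent modulo $F$.

For each $t$, extend $B_t$ to a basis of $E^*/F$. Some member $g_t\in E$ of the dual basis has $\chi_{i_0}(g_t)\neq0$. This element is annihilated by $F$ and by all but at most one member of $B_t$. Consequently the operator
$$a=(g_1-1)\cdots(g_j-1)$$
is invertible on $U_{i_0}$, is invertible on at most $j$ of the $U_i$ in total, and vanishes on the remaining summands.

Let $U$ be the image of $a$. Its dimension $r$ satisfies $1\le r\le j(p-1)$. Since $a$ is a normal operator, its kernel is $U^\perp$, so $U$ is split and $a(P_UM)=aM\subseteq M\cap U$. Therefore
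\begin{equation}\label{upper}
\gamma(U)\le\log\big|\det a|_U\big|=\frac{jr\log p}{p-1}.
\end{equation}
Together with \eqref{cond}, this contradicts \eqref{glue}. Hence $jk\le s$.
\end{proof}

The second lemma bounds the order of a $p$-group in terms of its elementary abelian subgroups.

\begin{lem}
Let $P$ be a finite $p$-subgroup of $GL_n(\Q)$ whose elementary abelian subgroups have rank at most $k$. For every integer $d\ge0$,
$$\log_p|P|\le\frac{n}{p^d(p-1)^2}+2p^dk.$$
\end{lem}

\begin{proof}
Put $\nu=\lfloor n/(p-1)\rfloor$. Every finite $p$-subgroup of $GL_n(\Q)$ is conjugate to a subgroup of the wreath product of $\Z/p$ with a Sylow $p$-subgroup of the symmetric group $S_\nu$ \cite[Theorems 1 and $1'$]{Serre}. That wreath product is a Sylow $p$-subgroup of $S_{p\nu}$. It has a subgroup whose orbits have size at most $p^{d+1}$ and whose index is $p$ to the power
$$\sum_{i\ge d+2}\lfloor p\nu/p^i\rfloor\le\frac{\nu}{p^d(p-1)}.$$
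Let $P'$ be the intersection of this subgroup with $P$. On each of its orbits, $P'$ induces a group of order at most $p^{1+p+\dots+p^d}\le p^{2p^d}$.

Choose a minimal collection of orbits on whose union $P'$ acts faithfully, and let $b$ be their number. Then $|P'|\le p^{2p^db}$. By minimality, each chosen orbit is moved by an element of order $p$ that fixes the other chosen orbits pointwise. These $b$ elements generate an elementary abelian group of rank $b$, so $b\le k$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $S(p)$ be a Sylow $p$-subgroup of $\Aut M$, and put $p_0=\log\log n$. We show that $\sum_p\log|S(p)|=o(n)$ by treating three ranges of primes.

\emph{Small primes, $p\le p_0$.} Take $j=\lfloor\frac14\log n\rfloor$. The left side of \eqref{cond} is at most $j\log2$ and the right side is $(\frac12-o(1))\log n$, so Lemma 1 applies. Choose $d$ with $p_0^2\le p^d\le p_0^3$. Lemma 2 gives
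$$\log|S(p)|\le n\Big(\frac1{p_0^2}+\frac{2p_0^3}{j}\Big)\log p_0 .$$
There are at most $p_0$ such primes, so their total contribution is $o(n)$.

\emph{Medium primes, $p_0<p\le n/\log n$.} Take
$$j=\Big\lfloor\min\Big\{\frac{p-1}{\log p},\ \frac{\eta n}{p}\Big\}\Big\rfloor ,$$
which is at least $1$ for large $n$. The left side of \eqref{cond} is at most $1$ and the right side exceeds $1$. We also have $1/j\le2\log p/(p-1)+2p/(\eta n)$. Lemmas 1 and 2, with $d=0$, give
$$\log|S(p)|\le n\,\frac{\log p+4\log^2p}{(p-1)^2}+\frac{8\log p}{\eta}.$$
The first terms sum to $o(n)$, being $n$ times the tail of a convergent series. By Chebyshev's estimate the second terms sum to $O(n/(\eta\log n))=o(n)$.

\emph{Large primes, $p>n/\log n$.} An elementary abelian $p$-subgroup has rank at most $n/(p-1)$, so Lemma 2 gives $\log|S(p)|=O(\log^2n)$. It is enough to show that only $n^{o(1)}$ large primes divide $|\Aut M|$.

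If $g\in\Aut M$ has large prime order $p$, the image $U$ of $g-1$ is split and its dimension is a positive multiple of $p-1$. The computation \eqref{upper}, with $j=1$, gives $\gamma(U)\le f$, where $f=3\log^2n$. An integer between $1$ and $n$ is a multiple of $p-1$ for only $O(\log n)$ large primes. So it suffices to prove that split subspaces with $\gamma(U)\le f$ have only $n^{o(1)}$ different dimensions.

We build a chain $0=W_0\subset\dots\subset W_t$ of split subspaces, ending at the span of $M$, together with a bound $b\ge f$ on all the $\gamma(W_i)$. Start with $t=1$ and $b=f$. For a split subspace $U$ with $\gamma(U)\le f$, put
$$W_i'=W_i+(U\cap W_{i+1}).$$
By \eqref{sub}, $\gamma(W'_i)\le3b$. Suppose that for some $U$ and $i$ the two spaces
\begin{equation}\label{two}
W_i'\cap W_i^\perp,\qquad W_{i+1}\cap W_i'^{\perp}
\end{equation}
both have dimension greater than $\eta n$. Then insert $W_i'$ into the chain and triple $b$. After any insertion all steps of the chain have dimension greater than $\eta n$. The process therefore ends with $t\le1/\eta$ and $b\le3^{1/\eta}f=n^{o(1)}$.

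Now take any split $U$ with $\gamma(U)\le f$. For each $i$, one of the spaces \eqref{two} has dimension at most $\eta n$. Its value of $\gamma$ is at most $4b$ by \eqref{sub}, so by \eqref{glue} its dimension is at most $4b$. Thus each term of
$$\dim U=\sum_i(\dim W_i'-\dim W_i)$$
is within $4b$ of either $0$ or $\dim W_{i+1}-\dim W_i$. This leaves at most $2^t(8bt+1)=n^{o(1)}$ possible values of $\dim U$.
\end{proof}

\section{Transitive packings}

We need a mild condition on the shape of the body. We call a convex body $K\subset\R^n$ \emph{well proportioned}, with constant $A\ge1$, if after scaling it to unit volume
\begin{enumerate}
\item[(a)] $K-K$ contains the ball of radius $\sqrt n/A$ about the origin;
\item[(b)] for every subspace $V$ of dimension $m\ge1$,
$$\vol_m P_V(K-K)\le(An/m)^{2m}\,\max_x\vol_m\big(K\cap(x+V)\big).$$
\end{enumerate}
Packings may use both rotated and reflected copies of $K$.

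\begin{thm}
Fix $A$. For each $n$, let $K\subset\R^n$ be well proportioned with constant $A$. Consider a transitive periodic packing of $K$ with packing fraction $\phi$ and $N$ bodies in its repeating unit. If $\log N=o(n\log\log n)$, then
$$\phi\le e^{o(n)}\,\phi_L(K).$$
\end{thm}

\begin{proof}
Scale $K$ to unit volume and put $\rho=1/A$. The symmetry group $\Gamma$ of the packing is crystallographic. Let $\Lambda$ be its lattice of translations and $G\subseteq\Aut\Lambda$ its point group. Replacing the repeating unit by a primitive one can only decrease $N$, so we may take $\phi=N/\det\Lambda$.

The Minkowski--Hlawka theorem states that for every origin-symmetric convex body $D$ there is a lattice of covolume at most $\vol D$ with no nonzero point in the interior of $D$. With the Rogers--Shephard inequality $\vol(K-K)\le\binom{2n}{n}\vol K$, it gives $\phi_L(K)\ge4^{-n}$; see \cite{Rog} for both. We may assume $\phi\ge\phi_L(K)$, and so $\det\Lambda\le4^nN$. By (a), nonzero vectors of $\Lambda$ have length at least $\rho\sqrt n$.

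\emph{Almost all the symmetry is confined to a small subspace.} We use one step of the canonical filtration of Stuhler and Grayson \cite{Gray}. Let $W$ be the largest lattice subspace minimizing
$$\log\det(\Lambda\cap W)-(\dim W)\log L.$$
By submodularity the sum of two minimizers is a minimizer, so $W$ is unique and hence $G$-invariant. Comparing $W$ with the whole space gives
$$4^nN\ge\det\Lambda\ge L^{n-\dim W}\det(\Lambda\cap W)\ge L^{n-\dim W}\rho^n.$$
The hypothesis on $N$ now implies $n-\dim W=o(n)$. Comparing $W$ with its own lattice subspaces shows that $\Lambda\cap W$ satisfies condition (ii) of Theorem 1, and it also satisfies (i). So the subgroup $H\subseteq G$ fixing $W$ pointwise has index at most $e^{o(n)}$.

Let $F\supseteq W$ be the fixed space of $H$, and let $V=F^\perp$ and $m=\dim V=o(n)$. Both $F$ and $V$ are lattice subspaces. If $m=0$, then $N\le|G|\le e^{o(n)}$ and we are done. So assume $m\ge1$.

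\emph{Removing the screw motions.} Let $\Gamma_H$ consist of the elements of $\Gamma$ with linear part in $H$. These move the $F$-coordinate by translations. Let $\Gamma_V\subseteq\Gamma_H$ be the subgroup that leaves the $F$-coordinate unchanged, and put
$$\Lambda_F=\Lambda\cap F,\qquad\Gamma'=\Gamma_V\times\Lambda_F.$$
The quotient $Q=\Gamma_H/\Gamma'$ is a group of translations of $F$ taken modulo $\Lambda_F$, so it is abelian. We claim that $|Q|\le54^m$.

First consider the image of $\Lambda$ in $Q$. It is a quotient of $J=P_V\Lambda\cong\Lambda/\Lambda_F$ in which $hx$ and $x$ are identified for all $h\in H$, because $(h-1)\Lambda\subseteq\Gamma_V$. Its characters therefore correspond to distinct $H$-fixed points of the torus $V/J^*$, where $J^*$ is the dual lattice.

Suppose a representative $x$ of a fixed point lies in the interior of the Voronoi cell of $J^*$. Then so does $hx$, and $hx-x\in J^*$ forces $hx=x$. Since $H$ fixes no nonzero vector of $V$, we get $x=0$. The fixed points form a group, so it follows that the half-size Voronoi cells centred at them do not overlap. Hence there are at most $2^m$ fixed points, and the image of $\Lambda$ has order at most $2^m$.

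The quotient of $Q$ by the image of $\Lambda$ is an abelian quotient of $H$, and $H$ embeds in $GL_m(\Q)$. Let $H_1\subseteq H$ be a minimal subgroup mapping onto this quotient. The kernel of that map lies in every maximal subgroup of $H_1$, so $H_1$ is nilpotent. By Dornhoff's theorem \cite{Dorn}, a finite solvable subgroup of $GL_m(\mathbb{C})$ has an abelian normal subgroup of index at most $2^{4m/3}3^{10m/9}<9^m$. A finite abelian subgroup of $GL_m(\Q)$ has order at most $3^m$, since on each irreducible rational summand it acts through a cyclic group whose order $q$ satisfies $q\le3^{[\Q(e^{2\pi\sqrt{-1}/q}):\Q]}$. Thus $|H_1|\le27^m$, which proves the claim.

\emph{Passing to a lattice packing.} The index of $\Gamma'$ in $\Gamma$ is at most $e^{o(n)}54^m=e^{o(n)}$. Since $\Gamma$ is transitive, the packing consists of at most that many $\Gamma'$-orbits. Let $K'$ be a body whose orbit has packing fraction at least $e^{-o(n)}\phi$, and let
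$$\sigma=\max_x\vol_m\big(K'\cap(x+V)\big).$$
The group $\Gamma_V$ preserves each plane $x+V$. If the plane meets the interior of $K'$, the distinct bodies of $\Gamma_VK'$ cut it in congruent, non-overlapping sections. Such sections can have volume arbitrarily close to $\sigma$, so $\Gamma_VK'$ has at most $1/\sigma$ bodies per unit volume of $V$. Including the translates by $\Lambda_F$, we obtain
\begin{equation}\label{orbit}
e^{-o(n)}\phi\le\frac1{\sigma\det\Lambda_F}.
\end{equation}

By Minkowski--Hlawka and (b), there is a lattice $\Lambda_V\subset V$ of covolume at most $(An/m)^{2m}\sigma$ with no nonzero point in the relative interior of $P_V(K'-K')$. Then $\Lambda_F\oplus\Lambda_V$ is a packing lattice for $K'$. Indeed, a vector with nonzero $V$-component avoids the interior of $K'-K'$ by the choice of $\Lambda_V$, and the other vectors belong to $\Lambda$. Therefore
$$\phi_L(K)\ge\frac{(An/m)^{-2m}}{\sigma\det\Lambda_F}.$$
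Because $m=o(n)$, we have $(An/m)^{2m}=e^{o(n)}$. Comparison with \eqref{orbit} completes the proof.
\end{proof}

We next verify the hypotheses for the bodies of interest. Write $B_1^n$ for the unit ball of the $\ell_1$ norm. The \emph{standard simplex} is the right-angled simplex $S_n=\{x\in\R^n:x_i\ge0,\ \sum x_i\le1\}$.

\begin{cor}
The conclusion of Theorem 2 holds for balls, regular cross-polytopes, regular simplices and standard simplices. For either simplex, a transitive periodic packing with $\log N=o(n\log\log n)$ has
$$\phi\le2^{-n+o(n)}.$$
\end{cor}

\begin{proof}
The ball of unit volume has radius of order $\sqrt n$, and the ratio of volumes in (b) is $2^m$.

Represent the three polytopes as $nB_1^n$, as $nS_n$, and as $\{x\in\R^{n+1}:x_i\ge0,\ \sum x_i=n+1\}$. Let $n'\in\{n,n+1\}$ be the ambient dimension. In each case $(\vol K)^{1/n}$ is bounded and $K-K$ contains an $n$-dimensional ball of radius $\sqrt n$, which gives (a).

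Each polytope also contains a unit cube, or, for the regular simplex, the central section of a unit cube by its affine hull. By Vaaler's theorem \cite{Vaal}, every central section of a unit cube has volume at least $1$. So the maximum in (b) is at least $1$.

Finally, $K-K\subseteq2n'B_1^{n'}$. The projection $P_VB_1^{n'}$ is covered by the simplices with vertices $0,\pm P_Ve_{i_1},\dots,\pm P_Ve_{i_m}$, where the $e_i$ are the coordinate vectors. By the Cauchy--Binet formula, the squared determinants of the $m$-tuples $P_Ve_{i_1},\dots,P_Ve_{i_m}$ sum to $1$. The Cauchy--Schwarz inequality then gives
$$\vol_mP_V(K-K)\le(2n')^m\frac{2^m}{m!}\binom{n'}{m}^{1/2}\le(An/m)^{2m}$$
for an absolute constant $A$. This proves (b), which is invariant under scaling.

A packing lattice for $K$ also packs $\frac12(K-K)$. For a simplex $\vol(K-K)=\binom{2n}n\vol K$ \cite{Rog}, so $\phi_L(K)\le2^n/\binom{2n}{n}=2^{-n+o(n)}$.
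\end{proof}

\section{Cross-polytope-lattice packing}

A cross-polytope is the union of $2^n$ standard simplices, one in each orthant. We show that the best packing lattice for a single simplex can be converted, at only polynomial cost, into a packing lattice for this whole cluster. The link between translative packings of simplices and of $\ell_1$ balls is known; see the remark credited to Zakharov in \cite{Sch}. We need a version that preserves the lattice structure.

\begin{thm}
For every $n\ge2$ there is a periodic packing of standard simplices with $2^n$ simplices in its repeating unit and packing fraction at least
$$\frac{2^n}{6n^3}\,\phi_L(S_n).$$
Every transitive periodic packing of $S_n$ with $\log N=o(n\log\log n)$ is sparser than this one by a factor of at least $2^{n-o(n)}$.
\end{thm}

\begin{proof}
Write $s(x)=\sum_ix_i$. The difference body is
$$S_n-S_n=\{x:\|x\|_1+|s(x)|\le2\}.$$
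Let $\Lambda$ be an optimal packing lattice for $S_n$. Every nonzero $x\in\Lambda$ satisfies
\begin{equation}\label{l1}
\|x\|_1+|s(x)|\ge2,
\end{equation}
and so has Euclidean length at least $n^{-1/2}$.

Banaszczyk's transference theorem \cite{Ban} states that the minimum distance of a lattice in $\R^n$ times the covering radius of its dual is at most $n/2$. Hence some $\xi\in\Lambda^*$ lies within $n^{3/2}/2$ of the point $(n^3,\dots,n^3)$. The sublattice
$$\Lambda'=\{x\in\Lambda:\xi\cdot x\in3n^3\Z\}$$
has index at most $3n^3$.

Suppose $x\in\Lambda'$ is nonzero and $\|x\|_1<2$. Then $|n^{-3}\xi\cdot x-s(x)|\le n^{-3/2}$ and $|s(x)|<2$. Hence $|\xi\cdot x|<3n^3$, which forces $\xi\cdot x=0$. It follows that $|s(x)|\le1/n$, and \eqref{l1} gives $\|x\|_1\ge2-1/n$.

Thus $(1-\frac1{2n})^{-1}\Lambda'$ is a packing lattice for $B_1^n$. Its covolume is at most $6n^3\det\Lambda$, since $(1-\frac1{2n})^n\ge\frac12$. Cutting each cross-polytope along the coordinate hyperplanes through its centre gives the required packing. The last assertion follows from Corollary 1.
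\end{proof}

\section{Discussion}

Table 1 compares the packings of the standard simplex considered here. Its last two rows show that the obstacle is transitivity itself: a transitive packing cannot catch up even when it is allowed a much larger repeating unit than its competitor. In particular, if a periodic packing of $S_n$ is within a subexponential factor of optimal, then its repeating unit has at least $2^{n-o(n)}$ simplices. If it is also transitive, then $N$ grows faster than every exponential. The simple optimal packings suggested by the three-dimensional evidence of \cite{KEG} do not exist for this simplex in high dimensions.

\begin{table}
\centering
\begin{tabular}{llll}
Packing & $\phi/\phi_L(S_n)$ & $N$ & Transitive\\
\hline
Optimal lattice & $1$ & $1$ & Yes\\
Any double lattice & $\le2$ & $2$ & Yes\\
Any packing in Theorem 2 & $\le e^{o(n)}$ & $\le(\log n)^{o(n)}$ & Yes\\
Cross-polytope lattice & $\ge2^n/(6n^3)$ & $2^n$ & No\\
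\hline
\end{tabular}
\caption{Packings of the standard simplex in high dimension $n$.}
\end{table}

For balls, it has been conjectured that the densest packings in high dimensions are disordered \cite{TS}. Theorem 2 shows that transitive packings with exponential repeating units have the same optimal exponential rate as lattices. Any exponential improvement over lattices must come from inequivalent balls or from superexponential repeating units. Green's theorem on the width of transitive sets \cite{Green} is a limitation of similar spirit for finite orbits on a sphere, proved by different methods.

Our results fall short of a complete answer in three respects. First, they are asymptotic and say nothing new about tetrahedra.

Second, point groups in dimension $n$ can have order $2^nn!$, so transitive packings with $\log N$ between $n\log\log n$ and $n\log n$ in order of magnitude are not covered. Some restriction on $N$ or on the shape is necessary. The simplex $0\le x_1\le\dots\le x_n\le1$ tiles space transitively with $N=n!$, although its lattice packing fraction is at most $2^{-n+o(n)}$.

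Third, for the regular simplex we have proved exponential decay for the transitive packings of Theorem 2, but not that they are suboptimal. The cluster used in Theorem 3 needs mutually perpendicular facets. We have also not decided whether the packing fraction of arbitrary packings of regular simplices tends to zero.

\end{document}
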